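# A short proof of deletion–contraction for the polymatroid Tutte polynomial

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a one-page proof of the Guan–Jin–Kálmán deletion–contraction formula for the polymatroid Tutte polynomial, using only the exchange axiom. The order independence of the polynomial, on which the original proof rests, is not assumed. It follows from the same argument, as does the corank–nullity formula. We also deduce the monotonicity of the interior and exterior polynomials.

## 1. The theorem

Let $E$ be a finite set, and let $e_i$ ($i\in E$) be the unit vectors of $\mathbb Z^E$. Following Bernardi, Kálmán and Postnikov [1], a *polymatroid* on $E$ is a finite nonempty set $P\subset\mathbb Z^E$, whose elements are called *bases*, satisfying the following axiom.

> **Exchange axiom.** If $a,b\in P$ and $a_i>b_i$, then there is $s\in E$ with $a_s<b_s$ such that $a-e_i+e_s\in P$ and $b+e_i-e_s\in P$.

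The equivalent definition by submodular rank functions is recalled in Section 3.

Fix a linear order on $E$. For a basis $a$, an element $i\in E$ is

- *internally active* if there is no $s<i$ with $a-e_i+e_s\in P$;
- *externally active* if there is no $s<i$ with $a+e_i-e_s\in P$.

Give $i$ the weight $x$ if it is only internally active, $y$ if it is only externally active, $x+y-1$ if it is both, and $1$ if it is neither. The *polymatroid Tutte polynomial* [1] is
$$
\mathscr T_P(x,y)=\sum_{a\in P}\ \prod_{i\in E}(\text{weight of $i$ for $a$}).
$$
In particular, $\mathscr T_P=1$ when $E=\emptyset$.

Given $t\in E$, write $a'$ for the vector $a$ with its $t$-th coordinate removed, and put
$$
\alpha=\min_{a\in P}a_t,\qquad \beta=\max_{a\in P}a_t,\qquad P_j=\{a' : a\in P,\ a_t=j\}.
$$
We call the sets $P_j$ the *slices* of $P$ at $t$. The extreme slices $P_\alpha$ and $P_\beta$ are the deletion $P\setminus t$ and the contraction $P/t$ (see Section 3).

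**Theorem 1.** *For every polymatroid $P$ on $E$, the polynomial $\mathscr T_P$ is independent of the order on $E$. For every $t\in E$,*
$$
\mathscr T_P=
\begin{cases}
x\,\mathscr T_{P_\alpha}+y\,\mathscr T_{P_\beta}+\displaystyle\sum_{\alpha<j<\beta}\mathscr T_{P_j}&\text{if }\alpha<\beta,\\[2mm]
(x+y-1)\,\mathscr T_{P_\alpha}&\text{if }\alpha=\beta.
\end{cases}
$$

### Previous proofs

Order independence and the cases $\beta-\alpha\le1$ are due to Bernardi, Kálmán and Postnikov [1], who asked for a general formula. That formula is the main theorem of Guan, Jin and Kálmán [5, Theorem 3.5]. They quote order independence to make $t$ the last element, and then compare activities using tight sets.

The difficulty lies in passing from the last element to an arbitrary one. I know of three earlier arguments for this.

1. Bernardi, Kálmán and Postnikov [1, §§9–10] partition $\mathbb Z^E$ into cones indexed by the bases. They use this partition to identify $\mathscr T_P$ with a corank–nullity series that involves no order.
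2. Guan and Jin [4] follow the activities through an adjacent transposition. Their proof uses eight lemmas, eight further claims and a case analysis.
3. Guan, Jin and Yang [6] show that the recursions at two elements commute, by a case analysis of several pages on the rank functions of iterated slices.

Cameron and Fink [3] had earlier obtained a slice recurrence for their own polynomial, a binomial transform of the number of lattice points in Minkowski sums of the base polytope with dilated simplices. The equivalence of that polynomial with $\mathscr T_P$ is a further theorem of [1].

### What is new

The statements in this paper are known; the contribution is the proof of Theorem 1. We use the corank–nullity series of [1], but write each term as a *maximum of products*. One exchange move then shows that the series satisfies the recurrence at every element. The activity sum plainly satisfies it at the last element, so the two are equal by induction.

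The proof needs no cone decomposition, comparison of two orders, rank function, tight set or Ehrhart polynomial, and it quotes no result. Its overall plan is the classical one for graphs [2, Chapter X]. The idea of slicing a lattice-point count along a coordinate is due in this setting to Cameron and Fink [3].

## 2. Proof of Theorem 1

Let $t\in E$ and $a\in P$. Applying the exchange axiom to $a$ and a basis with extreme $t$-th coordinate gives two moves:

- **Down.** If $a_t>\alpha$, then $a-e_t+e_s\in P$ for some $s\ne t$.
- **Up.** If $a_t<\beta$, then $a+e_t-e_s\in P$ for some $s\ne t$.

Hence $P_\alpha,\dots,P_\beta$ are all nonempty. They are polymatroids on $E\setminus\{t\}$, because an exchange between two bases with the same $t$-th coordinate does not involve $t$.

Let $[\,\cdot\,]$ be $1$ if the enclosed statement holds and $0$ otherwise. Both cases of the formula say that $F(P)=\mathscr T_P$ satisfies
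$$
F(P)=\sum_{j=\alpha}^{\beta}m_j\,F(P_j),
\qquad\text{where}\quad m_j=1+(x-1)[j=\alpha]+(y-1)[j=\beta].
\tag{1}
$$

### Step 1. The activity sum satisfies (1) when $t$ is last

By the two moves, the last element $t$ is internally active for $a$ exactly when $a_t=\alpha$, and externally active exactly when $a_t=\beta$. So its weight is $m_{a_t}$.

The exchanges that determine the weight of any $i<t$ leave the $t$-th coordinate unchanged. So $i$ has the same weight for $a$ in $P$ as for $a'$ in $P_{a_t}$, with the induced order. Summing over $a$ gives (1).

### Step 2. An order-free sum satisfies (1) for every $t$

Fix real numbers $x,y>1$. Put $u=1-1/x$ and $v=1-1/y$, so that $0<u,v<1$ and
$$
u+u^2+\cdots=x-1,\qquad v+v^2+\cdots=y-1.
$$
For integers $k\ge0$, let $\varphi(k)=u^k$ and $\varphi(-k)=v^k$. Define
$$
w_P(c)=\max_{a\in P}\ \prod_{i\in E}\varphi(a_i-c_i),
\qquad
Z(P)=\sum_{c\in\mathbb Z^E}w_P(c).
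$$
All terms are positive, so the sum may be rearranged freely. Its finiteness will follow from Step 3.

**Claim.** *Let $j$ be the integer in $[\alpha,\beta]$ nearest to $c_t$. Then the maximum defining $w_P(c)$ is attained at a basis with $a_t=j$. Consequently,*
$$
w_P(c)=\varphi(j-c_t)\,w_{P_j}(c').
\tag{2}
$$

*Proof.* Among the maximizing bases, choose $a$ with $|a_t-j|$ least.

If $a_t>j$, then $j<\beta$, so $c_t\le j<a_t$. A down move multiplies the $t$-th factor of the product by $1/u$, and the $s$-th factor by $u$ or $1/v$.

If $a_t<j$, then $j>\alpha$, so $c_t\ge j>a_t$. An up move multiplies the $t$-th factor by $1/v$, and the $s$-th factor by $v$ or $1/u$.

In either case the product does not decrease and $a_t$ moves closer to $j$, contrary to the choice of $a$. ∎

Now sum (2) over all $c$ that give a fixed $j$. The vector $c'$ is unrestricted and contributes $Z(P_j)$. The coordinate $c_t$ can equal $j$; it can also be any smaller integer if $j=\alpha$, and any larger integer if $j=\beta$. It therefore contributes
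$$
1+(u+u^2+\cdots)[j=\alpha]+(v+v^2+\cdots)[j=\beta]=m_j.
$$
Thus $Z$ satisfies (1) for every $t$.

### Step 3. The two sums are equal

Both $\mathscr T_P(x,y)$ and $Z(P)$ equal $1$ when $E=\emptyset$. For any order, both satisfy (1) at the last element. Induction on $|E|$ gives
$$
\mathscr T_P(x,y)=Z(P)
\tag{3}
$$
for every polymatroid and every order.

Since $Z$ involves no order and satisfies (1) for every $t$, both assertions of Theorem 1 hold for all real $x,y>1$. They therefore hold as polynomial identities. ∎

**Remark.** Identity (3) is the corank–nullity formula [1, Theorem 10.6]. Indeed, the product in $w_P(c)$ equals $u^{p(a)}v^{q(a)}$, where
$$
p(a)=\sum_i\max(a_i-c_i,0),\qquad q(a)=\sum_i\max(c_i-a_i,0).
$$
All bases have the same coordinate sum, so $p-q$ is constant on $P$. Hence $w_P(c)=u^{\min p}\,v^{\min q}$, which is the summand used in [1].

## 3. Translation to rank functions

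This section only matches our notation with that of [5]. Write $a(S)=\sum_{i\in S}a_i$. It is classical (see [1, §3]) that polymatroids on $E$ correspond bijectively to submodular functions $f\colon2^E\to\mathbb Z$ with $f(\emptyset)=0$, by
$$
P=\{a\in\mathbb Z^E: a(S)\le f(S)\text{ for all }S\subseteq E,\ a(E)=f(E)\},
\qquad f(S)=\max_{a\in P}a(S).
$$
Thus $\alpha=f(E)-f(E\setminus\{t\})$ and $\beta=f(\{t\})$. Our $\alpha,\beta,P_j$ are exactly the $\alpha_t,\beta_t,\widehat P^t_j$ of [5].

For disjoint $A,B\subseteq E$, the *minor* $P\setminus A/B$ is the polymatroid on $E\setminus(A\cup B)$ with rank function $S\mapsto f(S\cup B)-f(B)$. This formula shows that a minor can be formed by deleting or contracting one element at a time.

The slice $P_j$ consists of the integer vectors $a'$ with coordinate sum $f(E)-j$ such that
$$
a'(S)\le\min\{f(S),\ f(S\cup\{t\})-j\}\qquad\text{for all }S\subseteq E\setminus\{t\}.
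$$
Submodularity gives $\alpha\le f(S\cup\{t\})-f(S)\le\beta$. So the minimum is $f(S)$ when $j=\alpha$, and $f(S\cup\{t\})-f(\{t\})$ when $j=\beta$. Hence $P_\alpha=P\setminus t$ and $P_\beta=P/t$, and every minor is an iterated slice.

## 4. Monotonicity

For completeness we deduce the other principal results of [5], Theorems 4.1 and 4.6 there. The truncation used below is theirs; we arrange the argument so that it needs no case distinction.

Kálmán's *interior* and *exterior polynomials* [7] are
$$
I_P(z)=z^{|E|}\mathscr T_P(1/z,1),\qquad X_P(z)=z^{|E|}\mathscr T_P(1,1/z).
$$
They count bases by the number of internally, respectively externally, inactive elements. In particular, $I_P=X_{-P}$. By Theorem 1, they are independent of the order, and for every $t$,
$$
X_P=X_{P_\beta}+z\sum_{j<\beta}X_{P_j},
\tag{4}
$$
where an empty slice contributes $0$.

**Theorem 2.** *Let $P$ and $Q$ be polymatroids such that $Q\subseteq P$ or $Q$ is a minor of $P$. Then $I_Q\le I_P$ and $X_Q\le X_P$ coefficientwise.*

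*Proof.* Suppose that $Q\subseteq P$. Since also $-Q\subseteq-P$, it suffices to treat $X$. We use induction on $|E|$, the case $E=\emptyset$ being trivial. Choose $t\in E$ and put
$$
k=\max_{a\in Q}a_t,\qquad R=\{a\in P:a_t\le k\}.
$$
Then $Q\subseteq R$. The set $R$ is a polymatroid, because the two new vectors in the exchange axiom lie coordinatewise between $a$ and $b$. By (4) and induction,
$$
X_Q=X_{Q_k}+z\sum_{j<k}X_{Q_j}\ \le\ X_{R_k}+z\sum_{j<k}X_{R_j}=X_R.
$$
Now order $E$ with $t$ first. An exchange $a\mapsto a+e_i-e_s$ with $s<i$ never raises $a_t$. So each $a\in R$ has the same externally active elements in $R$ as in $P$, which gives $X_R\le X_P$.

For minors, it suffices by Section 3 to treat a single slice $P_j$. The polymatroid $Q=\{a\in P:a_t=j\}$ is contained in $P$, and $\mathscr T_Q=(x+y-1)\mathscr T_{P_j}$ by Theorem 1. Therefore $I_{P_j}=I_Q\le I_P$ and $X_{P_j}=X_Q\le X_P$. ∎
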